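# The deterministic simulation theorem from a two-term recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chattopadhyay, Koucký, Loff and Mukhopadhyay proved that $D^{cc}(f\circ g^p)=\Theta(n\cdot D^{dt}(f))$ when $g$ is inner product or gap-Hamming on $n$ bits and $p\le 2^{n/200}$. They derived this from a general theorem about gadgets with hitting rectangle-distributions. We give a short, self-contained proof of both theorems that uses no simulation algorithm. The general theorem follows from one lemma and one Pascal-type recurrence, and each gadget needs one elementary estimate. The same recurrence gives lifting for Indexing gadgets of near-linear size, without sunflower lemmas.

## 1. Introduction

### 1.1 The theorem

A *gadget* is a possibly partial function $g:X\times Y\to\{0,1\}$, with $X$ and $Y$ finite. For $f:\{0,1\}^p\to\mathcal Z$, put
$$(f\circ g^p)(x,y)=f\big(g(x_1,y_1),\dots,g(x_p,y_p)\big).$$
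Alice holds $x\in X^p$ and Bob holds $y\in Y^p$. A protocol is a binary tree with outputs at its leaves. It must be correct whenever all the values $g(x_i,y_i)$ are defined. We write $D^{cc}$ and $D^{dt}$ for deterministic communication and query complexity. Logarithms are in base 2, and $\mu(\cdot)$ is the density of a set in its ambient space.

The inner-product gadget is $\mathrm{IP}_n(x,y)=\sum_j x_jy_j \bmod 2$. A *gap-Hamming gadget* is any gadget on $\{0,1\}^n\times\{0,1\}^n$ that equals 0 at Hamming distance at most $n/4$ and equals 1 at distance at least $3n/4$. This covers all the problems $\mathrm{GH}_{n,\gamma}$, $0\le\gamma\le 1/4$, of [CKLM]. The main result of that paper is the following.

**Theorem A** [CKLM]. *Let $g$ be $\mathrm{IP}_n$ or a gap-Hamming gadget on $n$ bits, and let $p\le 2^{n/200}$. For every $f:\{0,1\}^p\to\mathcal Z$,*
$$D^{cc}(f\circ g^p)=\Theta\big(n\cdot D^{dt}(f)\big).$$

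It rests on a property of gadgets introduced in the same paper. Let $\tau>0$ and $0<\eta\le1$. Call $g$ **$(\tau,\eta)$-hitting** if for each $b\in\{0,1\}$ there is a random rectangle $U\times V\subseteq g^{-1}(b)$ such that
$$\Pr[\,U\times V\text{ meets }S\times T\,]\ge\eta$$
for all $S\subseteq X$ and $T\subseteq Y$ of density at least $\tau$. The "$(\delta,h)$-hitting monochromatic rectangle-distributions" of [CKLM] are the case $\tau=2^{-h}$, $\eta=1-\delta$.

**Theorem B** [CKLM, Section 3]. *Let $0<\varepsilon<1$, $\delta<1/6$, $h\ge 6/\varepsilon$ and $p\le 2^{(1-\varepsilon)h}$. If $g$ is $(2^{-h},1-\delta)$-hitting, then for every $f:\{0,1\}^p\to\mathcal Z$,*
$$D^{dt}(f)\le \frac{4}{\varepsilon h}\,D^{cc}(f\circ g^p).$$

### 1.2 Earlier proofs

Raz and McKenzie [RM], building on [EIRS], proved the first theorem of this kind, for Indexing gadgets of polynomial size. Göös, Pitassi and Watson [GPW] simplified and generalized their argument, and [CKLM] extended it to hitting gadgets. Wu, Yao and Yuen [WYY] independently treated inner product. Kozachinskiy [Koz] constructed further hitting gadgets.

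Later proofs use min-entropy. Those of [CFKMP] and [MM] handle gadgets of low discrepancy, which include inner product but not gap-Hamming. Lovett, Meka, Mertz, Pitassi and Zhang [LMMPZ] gave a simplified proof for Indexing. It reaches gadget size $p^{1+\varepsilon}$ by invoking the robust sunflower lemma [ALWZ], and it does not give Theorem A.

All these proofs design a query algorithm that simulates the protocol, prove it correct, and count its queries by an amortized argument. To my knowledge, the simplest previous proof of Theorems A and B in full is the one in [CKLM].

### 1.3 What is new

We prove the following statement. Here $f$ may also be a *search problem*, which assigns to each input a nonempty set of valid outputs.

**Theorem 1.** *If $g$ is $(\tau,\eta)$-hitting, then every function or search problem $f$ on $p\ge1$ bits satisfies*
$$D^{cc}(f\circ g^p)\ \ge\ \tfrac12\,D^{dt}(f)\,\log K,\qquad\text{where } K=\frac{\eta}{4p\tau}.$$

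Under the hypotheses of Theorem B we have $\log K\ge\varepsilon h-3\ge\varepsilon h/2$. So Theorem 1 implies Theorem B with the same constant. It also applies to every $\delta<1$.

The main contribution is the proof. We consider the largest density $M(c,d)$ of a "thick" rectangle on which $c$ bits solve a lifted problem of query complexity at least $d$, and we show
$$M(c,d)\le 2\,M(c-1,d)+\frac{1}{2K}\,M(c,d-1).$$

The key observation is that if a problem needs $d$ queries, then *every* variable has a value after which $d-1$ queries are still needed. Hence $M(c,d-1)$ bounds all the projections of the rectangle at once. That is exactly the bound needed to restore thickness after a bit is sent. A simulation has no such bound available, so it must monitor the projections and decide at each step whether to query or to follow the protocol. Here there is nothing to monitor or decide.

| In [CKLM] | Here |
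|---|---|
| A three-branch simulation algorithm, with its invariants, correctness proof and query count | One recurrence |
| Thickness and average thickness, with separate thresholds | Thickness only |
| A Markov argument for each player, which needs $\delta<1/2$ | One expectation |
| A separate lemma that thick rectangles realize every input of $f$ | Lemma 2, repeated |
| Four lemmas on random subspaces, with the two colours treated separately | One use of Chebyshev's inequality |
| Harper's theorem and volume estimates | A short moment bound, proved below |

Several ingredients are inherited. Thickness, the deletion of sparse lines, and the restriction of a coordinate to a monochromatic rectangle come from [RM, GPW, CKLM]. The rectangles in Section 3 are close variants of those in [CKLM]. We prove everything we use about them.

## 2. Proof of Theorem 1

Assume $\tau\le1$, since otherwise $K<1$ and there is nothing to prove.

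For $x\in X^q$, let $x_{-i}$ be $x$ with coordinate $i$ deleted. For $A\subseteq X^q$, let $A_{-i}=\{x_{-i}:x\in A\}$. A *line in direction $i$* consists of the $|X|$ points with a given value of $x_{-i}$.

Call $A$ **thick** if every line that meets $A$ contains at least $\tau|X|$ points of $A$. Define thick subsets of $Y^q$ in the same way, and call $A\times B$ thick if both sides are. When $q=0$, the space is a single point and the condition is vacuous.

Say that a protocol *solves $F$ on* $A\times B$ if it is correct for $F\circ g^q$ on that rectangle.

**Lemma 2 (fixing a variable).** *Suppose a protocol solves $F$ on a thick rectangle $A\times B$. For every coordinate $i$ and bit $b$, a protocol with the same tree and the same leaf labels solves $F|_{z_i=b}$ on a thick rectangle of density at least $\eta\,\mu(A_{-i})\,\mu(B_{-i})$.*

*Proof.* Draw the hitting rectangle $U\times V\subseteq g^{-1}(b)$, and put
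$$A'=\{x_{-i}: x\in A,\ x_i\in U\},\qquad B'=\{y_{-i}: y\in B,\ y_i\in V\}.$$
Each slice $\{x_{-i}:x\in A,\ x_i=u\}$ is thick, and a union of thick sets is thick. So $A'$ is thick, and likewise $B'$.

On $A'\times B'$, Alice extends her input to some $x\in A$ with $x_i\in U$, and Bob extends his to some $y\in B$ with $y_i\in V$. They then run the given protocol. Since $g(x_i,y_i)=b$, this solves $F|_{z_i=b}$.

Now fix $(x',y')\in A_{-i}\times B_{-i}$. Let $S$ be the set of values that extend $x'$ to a point of $A$, and define $T$ likewise for $y'$. By thickness, both have density at least $\tau$. The pair $(x',y')$ lies in $A'\times B'$ exactly when $U\times V$ meets $S\times T$, which has probability at least $\eta$. So the expected density of $A'\times B'$ is at least $\eta\,\mu(A_{-i})\,\mu(B_{-i})$, and some outcome achieves this. ∎

For integers $c,d\ge0$, let $M(c,d)$ be the largest density of a thick rectangle on which a protocol of depth at most $c$ solves some problem $F$ that has at most $p$ variables and $D^{dt}(F)\ge d$. If there is no such rectangle, let $M(c,d)=0$.

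**Boundary values.** Clearly $M(c,0)\le1$. Also $M(0,d)=0$ for $d\ge1$. Indeed, suppose a constant output solves $F$ on a nonempty thick rectangle. Given any input $z$ of $F$, use Lemma 2 to fix the variables to $z$ one at a time. The rectangle stays nonempty, so the constant is a valid output for $z$. Hence $D^{dt}(F)=0$.

**The recurrence.** We claim that for $c,d\ge1$,
$$M(c,d)\le 2\,M(c-1,d)+\frac{2p\tau}{\eta}\,M(c,d-1).\tag{1}$$

Assume $M(c,d)>0$. Take a problem $F$, a rectangle $A\times B$ and a protocol that attain it. For every $i$, one of $F|_{z_i=0}$ and $F|_{z_i=1}$ has query complexity at least $d-1$, because a decision tree may start by querying $z_i$. Lemma 2 and the trivial bound $\mu(B)\le\mu(B_{-i})$ therefore give
$$\mu(A_{-i})\,\mu(B)\le M(c,d-1)/\eta\qquad\text{for every } i.\tag{2}$$

The protocol is not a single leaf, since $M(0,d)=0$. By symmetry, suppose Alice speaks first. Keep only the points of $A$ on which she sends her more frequent first bit. Then, as long as some line contains at least one but fewer than $\tau|X|$ of the remaining points, delete those points.

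Each line is emptied at most once, and only $|A_{-i}|$ lines in direction $i$ meet $A$. So we end with a thick, possibly empty, set $A^*$ satisfying
$$\mu(A^*)\ge\tfrac12\,\mu(A)-\tau\sum_i\mu(A_{-i}).$$
On $A^*\times B$ the first bit is constant, so $c-1$ bits solve $F$ there. Multiplying by $\mu(B)$ and using (2), we get
$$M(c-1,d)\ \ge\ \mu(A^*)\,\mu(B)\ \ge\ \tfrac12\,M(c,d)-\frac{p\tau}{\eta}\,M(c,d-1),$$
which is (1).

**Conclusion.** Induction on $c+d$ gives
$$M(c,d)\le 4^cK^{-d}.$$
The boundary values satisfy this bound. Since $2p\tau/\eta=1/(2K)$, each term on the right of (1) is at most half of it.

The whole space $X^p\times Y^p$ is thick and has density 1. Hence $1\le 4^{c}K^{-d}$ for $c=D^{cc}(f\circ g^p)$ and $d=D^{dt}(f)$. This proves Theorem 1, and with it Theorem B. ∎

## 3. The two gadgets and Theorem A

For each gadget we show that $U$ misses any fixed set of density at least $\tau$ with probability at most $1/4$, and that the same holds for $V$. A union bound then gives $\eta=1/2$.

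**Lemma 3.** *For $n\ge2$, the restriction of $\mathrm{IP}_n$ to nonzero vectors is $(2^{3-\lfloor n/2\rfloor},\,1/2)$-hitting.*

*Proof.* Let $k=\lfloor n/2\rfloor-1$, and put
$$U_0=\{(1,0,u,0^k):u\in\mathbb F_2^k\},\qquad V_0=\{(b,1,0^k,v):v\in\mathbb F_2^k\},$$
with a zero appended if $n$ is odd. All these vectors are nonzero, and the inner product equals $b$ on $U_0\times V_0$. Let $L$ be a uniformly random invertible matrix over $\mathbb F_2$, and take $U=LU_0$ and $V=(L^{-1})^{\mathsf T}V_0$. The inner product still equals $b$ on $U\times V$.

Fix a set $S$ of density $s\ge2^{2-k}$ among the nonzero vectors. The count $Z=|U\cap S|$ is the sum of the indicators of the events $Lu\in S$ for $u\in U_0$, so $\mathbb EZ=2^ks\ge4$. Two distinct nonzero vectors over $\mathbb F_2$ are linearly independent, so $L$ maps them to a uniform pair of distinct nonzero vectors. The indicators therefore have nonpositive covariances, and $\operatorname{Var}Z\le\mathbb EZ$. By Chebyshev's inequality, $\Pr[Z=0]\le1/\mathbb EZ\le1/4$. The same holds for $V$, since $(L^{-1})^{\mathsf T}$ is also uniform. ∎

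**Lemma 4.** *Every gap-Hamming gadget on $n$ bits is $(4e^{-n/64},\,1/2)$-hitting.*

*Proof.* Choose $w\in\{0,1\}^n$ uniformly, and let $U$ be the Hamming ball of radius $n/8$ around $w$. Let $V$ be the ball of the same radius around $w$ if $b=0$, and around the complement of $w$ if $b=1$. By the triangle inequality, $g=b$ on $U\times V$. Both centres are uniform, so it suffices to treat $U$.

We use the standard bounded-differences estimate (see [McD]). If flipping one bit changes $\phi:\{0,1\}^n\to\mathbb R$ by at most 1, then for all real $t$,
$$\mathbb E\,e^{t\phi}\le e^{t\,\mathbb E\phi+t^2n/8}.$$
To prove it, let $\bar\phi$ be the average of $\phi$ over the last bit. Given the other bits, $\phi=\bar\phi\pm s$ with a uniform sign and $|s|\le1/2$. Thus $\mathbb Ee^{t\phi}\le\cosh(t/2)\,\mathbb Ee^{t\bar\phi}\le e^{t^2/8}\,\mathbb Ee^{t\bar\phi}$, and induction applies to $\bar\phi$.

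Fix $S$ with $\mu(S)\ge4e^{-n/64}$, and let $\phi(w)$ be the distance from $w$ to $S$. Then $\phi=0$ on $S$, and $U$ misses $S$ exactly when $\phi(w)>n/8$. Taking $t=\pm1/4$ gives
$$\mu(S)\cdot e^{n/32}\Pr[U\text{ misses }S]\ \le\ \mathbb Ee^{-\phi/4}\cdot\mathbb Ee^{\phi/4}\ \le\ e^{n/64}.$$
So $U$ misses $S$ with probability at most $1/4$. ∎

**Proof of Theorem A.** For the upper bound, the players follow an optimal decision tree and spend $n+1$ bits on each query.

For the lower bound, a protocol for $f\circ\mathrm{IP}_n^p$ remains correct when the inputs are restricted to nonzero vectors. So Theorem 1 applies to both gadgets, with
$$\log K=\lfloor n/2\rfloor-\log p-6\quad\text{(inner product)},\qquad \log K\ge n/45-\log p-5\quad\text{(gap-Hamming)}.$$
If $p\le2^{n/200}$ and $n\ge600$, both quantities are at least $n/120$. Hence
$$D^{cc}(f\circ g^p)\ge \frac{n}{240}\,D^{dt}(f).$$
If $n<600$, then $p<8$, so $n\cdot D^{dt}(f)$ is bounded by an absolute constant. Since $g$ takes both values, a nonconstant $f$ requires at least one bit of communication, which suffices. ∎

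The first formula for $\log K$ also covers the wider range $p\le2^{(1/2-\varepsilon)n}$ that [CKLM] obtain for inner product.

## 4. Further consequences

Nothing in this section is needed for Theorems A and B.

### 4.1 Indexing of near-linear size

Let $\mathrm{IND}_m(x,y)=y_x$ for $x\in[m]$ and $y\in\{0,1\}^m$. The rectangles below have the same shape as those in [RM, GPW]. We analyse them by taking a union of independent copies, a device familiar from the study of threshold functions [BT].

**Lemma 5.** *Let $m\ge2$ and $t=\lceil\log m\rceil$. Then $\mathrm{IND}_m$ is $(2t/m,\,1/4)$-hitting.*

*Proof.* Let $U\subseteq[m]$ omit each element independently with probability $2^{-1/t}$. Let $V=\{y:y_j=b\text{ for all }j\in U\}$, so that the gadget equals $b$ on $U\times V$. If $|S|\ge2t$, then $U$ misses $S$ with probability at most $1/4$.

Now let $\mu(T)\ge2t/m\ge2^{-t}$, and take $t$ independent copies of $U\times V$. The union of the copies of $U$ is a uniform subset of $[m]$. So the string $y$ that equals $b$ exactly on this union is uniform, and it lies in every copy of $V$. Therefore
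$$\Pr[V\text{ meets }T]^t\ \ge\ \Pr[y\in T]\ \ge\ 2^{-t}.$$
Thus $V$ meets $T$ with probability at least $1/2$, and $U\times V$ meets $S\times T$ with probability at least $1/4$. ∎

Theorem 1 now gives
$$D^{cc}(f\circ\mathrm{IND}_m^p)\ \ge\ \tfrac12\,D^{dt}(f)\,\log\frac{m}{32\,p\,\lceil\log m\rceil}.$$
For fixed $\varepsilon>0$ and large $m\ge p^{1+\varepsilon}$, this is $\Omega(D^{dt}(f)\log m)$. It recovers the deterministic tree-like lifting theorem of [LMMPZ] without a sunflower lemma. It also contains the Indexing corollary of [CKLM], which requires $m\ge p^{2+\varepsilon}$.

### 4.2 The leading constant

For any $0<\theta<1$, the recurrence (1) gives
$$M(c,d)\le\Big(\frac{2}{1-\theta}\Big)^{c}\,(2\theta K)^{-d},$$
because its two terms contribute at most the fractions $1-\theta$ and $\theta$ of this bound. Taking $\theta=1/\log K$ replaces the factor $1/2$ in Theorem 1 by $1-o(1)$ as $K\to\infty$.

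This constant is optimal. A query to $\mathrm{IND}_m$ costs at most $\lceil\log m\rceil+1$ bits. So when $m\to\infty$ and $\log p=o(\log m)$, we obtain
$$D^{cc}(f\circ\mathrm{IND}_m^p)=(1\pm o(1))\,D^{dt}(f)\log m.$$

### 4.3 Small values of $h$

The introduction of [CKLM] quotes the case $\varepsilon=1/2$ of Theorem B without the hypothesis $h\ge12$. That version holds too. Let $p\le2^{h/2}$, and write $c=D^{cc}(f\circ g^p)$ and $d=D^{dt}(f)\ge1$. We show that $c\ge dh/8$.

The function $f$ changes value along some edge of the cube, so $c\ge D^{cc}(g)$. Every rectangle of density at least $2^{-h}$ contains both values of $g$, so $D^{cc}(g)>h$. This settles $d\le8$.

Now let $d\ge9$. For problems on exactly $q$ variables, the proof of (1) has $q$ in place of $p$, and its last term refers to problems on $q-1$ variables. The same induction, followed by the AM–GM inequality, gives
$$1\le4^c\,(4\tau/\eta)^d\,p(p-1)\cdots(p-d+1)\le4^c\,\big(4.8\cdot2^{-h}(p-4)\big)^d.$$
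Put $u=2^{h/4}$, so that $p\le u^2$. We have $4.8(u^2-4)\le u^3$ for all $u>0$, since the difference is smallest at $u=3.2$ and is positive there. Hence $1\le4^cu^{-d}$, that is, $c\ge dh/8$.
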